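\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\Mbar}{\overline M}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\DT}{DT}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

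\title{Gopakumar-Vafa Indices and Black Hole Entropy for the Enriques Calabi-Yau Threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the total Gopakumar-Vafa index of the Enriques Calabi-Yau threefold in every curve class. Its growth is the black hole entropy predicted by Katz, Klemm and Vafa, with the expected higher derivative and logarithmic corrections.
\end{abstract}

\maketitle

\section{Introduction}

In this work we determine how fast the exponents in the Gopakumar-Vafa product grow for a compact Calabi-Yau threefold.

Gopakumar and Vafa \cite{GV} predicted that the string partition function is an infinite product whose exponents are integers counting BPS states. Li, Liu and Zhou \cite{LLZ} obtained such products for some local geometries from equivariant indices, guided by the formula of \cite{DMVV} for symmetric products. Integrality and finiteness are now known in general \cite{IP, DIW}.

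The interpretation as a count of states makes a further prediction. In a large curve class the states form a five-dimensional black hole \cite{BMPV}, so their index should be the exponential of its entropy. This is the conjecture of Katz, Klemm and Vafa \cite{KKV}. Let $n^g_\beta$ be the Gopakumar-Vafa invariants. Up to a factor $16$, the index summed over all spins is
$$\Omega(\beta)=\sum_{g\geq 0}4^{g-1}n^g_\beta .$$
If $\beta=H^2/2$ for a real ample class $H$, the Bekenstein-Hawking entropy is $S(\beta)=\pi H^3/3$, and the prediction reads
$$\log|\Omega(k\beta)|\sim k^{3/2}S(\beta),\qquad k\to\infty .$$
Higher derivative terms in supergravity should replace $\beta$ by $\beta+c_2/8$ \cite{CDKL}. Since $\Omega$ is a signed count, one has to control cancellations among all genera.

For $K3\times E$ the corresponding statement can be read off from the product of \cite{DMVV}; see \cite{KKV, CM}. For threefolds with $H^1(\cO)=0$ there is numerical evidence \cite{HKMT, AKP}. There is also an argument of Vafa \cite{Vaf} for elliptic threefolds, based on Cardy's formula, which applies when the class in the base is fixed and the fibre degree grows (see also \cite{HVX}). To our knowledge the asymptotic formula has not been proved for any compact threefold with $H^1(\cO)=0$.

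We prove it for the Enriques Calabi-Yau threefold $X=(K3\times E)/\bZ_2$ of \cite{FHSV}. A curve class on $X$ is a pair $\beta=(C,a)$, where $C$ is a class on an Enriques surface and $a$ is an integer. With $m=C^2/2$ one finds $S(\beta)=2\pi\sqrt{ma}$ and $c_2/8=(0,3/2)$. Our result, Theorem \ref{thm:main}, is that
\begin{equation}\label{eqn:main}
\Omega(C,a)\sim\frac1{16}\,a^{9/4}\,m^{-7/4}\exp\Big(2\pi\sqrt{m\,(a+3/2)}\Big)
\end{equation}
along every ray with $m>0$ and $a>0$. The exponent is $S(\beta+c_2/8)$. The prefactor scales as $k^{-5/4}$. This agrees with Sen's one-loop correction $k^{-(h^{1,1}-3)/4}=k^{-2}$ at fixed spin \cite{Sen}, summed over a range of spins of width $k^{3/4}$. We deduce (\ref{eqn:main}) from an exact formula for $\Omega$ in all classes, Theorem \ref{thm:exact}. We do not treat the refinement of the conjecture to a fixed spin.

The proof has five steps.
\begin{itemize}
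\item[Step 1] Prove that the Gromov-Witten series in the variable $a$ are quasimodular;
\item[Step 2] Prove that Donaldson-Thomas invariants are unchanged by relative Fourier-Mukai transforms, and conclude that the partition function in class $C$ is a Jacobi form $\phi_C(\tau,z)$;
\item[Step 3] Identify $\phi_C(\tau,\tau/2)$ with a count of rank two sheaves, and compute its polar part from the Bogomolov inequality;
\item[Step 4] Recover $\phi_C(\tau,1/2)$, which contains $\Omega$, by a modular transformation;
\item[Step 5] Estimate the resulting series and take its logarithm.
\end{itemize}
Step 3 is the main point. It expresses the all-genus index through genus one invariants alone.

The Jacobi property is a case of the conjecture of \cite{HKK}. Its modular half was conjectured in geometric form, and proved for the Schoen threefold, in \cite{OP2}. Deriving its elliptic half from a Fourier-Mukai transform is the idea of \cite{OS}, and the relation between higher rank and rank one on elliptic threefolds goes back to \cite{BM}. Step 3 uses the change of polarization argument familiar from surfaces \cite{Got}. That polar terms should be bilinear in rank one invariants is an idea of \cite{DM}.

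The paper is organized as follows. Section \ref{sec:Prelim} collects the known results that we use. Sections \ref{sec:Modular} to \ref{sec:Entropy} carry out the five steps in order.

\section{Preliminaries}\label{sec:Prelim}

In this section we fix notation and recall what is known about the partition function of $X$.

\subsection{The Enriques Calabi-Yau threefold}

Let $Y=\tilde Y/\iota$ be an Enriques surface, $E$ an elliptic curve, and
$$X=(\tilde Y\times E)/(\iota,-1).$$
Then $K_X=0$, $H^1(\cO_X)=0$ and $e(X)=0$. The projection $\pi:X\to Y$ is a smooth elliptic fibration, with zero section $W$ and fibre class $f$. We omit $\pi^*$ from the notation. One has
$$H^{\mathrm{ev}}(X,\bQ)=H^*(Y,\bQ)\oplus W\cdot H^*(Y,\bQ),\qquad W^2=0,\qquad c_2(X)=12f .$$
The class $W$ is nef, since $2W$ is a fibre of $X\to E/\pm1$.

All classes are taken modulo torsion, and all invariants are summed over torsion. Let $\Lambda$ be the even lattice $H^2(Y,\bZ)/\mathrm{tors}$. The divisor classes on $X$ form $\bZ W\oplus\Lambda$. Each is the class of exactly $8$ line bundles, because $H_1(X,\bZ)=(\bZ/2)^3$. We write a curve class as $\beta=(C,a)=WC+af$, and put $Q^\beta=Q^Cq^a$.

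Enriques surfaces form one deformation family, so we may assume that $Y$ has no smooth rational curves. Its ample cone $\cK$ is then the positive cone, and the nonzero effective classes form $\Lambda^+=\Lambda\cap\overline{\cK}\setminus\{0\}$. Fix an ample $h\in\Lambda$, and put $|C|=Ch$ and $|\beta|=Ch+a$. We always write $m=C^2/2$.

\subsection{The partition function}

Let $N_{g,\beta}$ be the Gromov-Witten invariants and $y=e^{\sqrt{-1}\lambda}$. The Gopakumar-Vafa invariants are defined by
\begin{equation}\label{eqn:GV}
F=\sum_{\beta\neq0}\sum_{g\ge0}N_{g,\beta}\lambda^{2g-2}Q^\beta
=\sum_{\beta\neq0}\sum_{g\geq0}\sum_{l\geq1}\frac{n^g_\beta}{l}(2-y^l-y^{-l})^{g-1}Q^{l\beta}.
\end{equation}
They are integers \cite{IP}, and for fixed $\beta$ they vanish for large $g$ \cite{DIW}. Genus zero maps lift to $\tilde Y\times E$, so $n^0_\beta=0$. Hence the coefficients of $F$ and of $Z=\exp F$ are Laurent polynomials in $y$, invariant under $y\to y^{-1}$.

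Let $I_{n,\beta}$ be the Donaldson-Thomas invariant of subschemes of class $\beta$ and Euler characteristic $n$. Since $e(X)=0$, it equals the stable pair invariant \cite{Bri}. The correspondence proved in \cite{Par} therefore gives
\begin{equation}\label{eqn:MNOP}
Z=\sum_{n,\beta}I_{n,\beta}(-y)^nQ^\beta .
\end{equation}

Let $J_{n,\beta}$ be the Joyce-Song invariant \cite{JS} of semistable sheaves with Chern character $(0,0,\beta,n)$.

\begin{lemma}\label{lm:J}
All $J_{n,\beta}$ vanish.
\end{lemma}

\begin{proof}
For $\beta=0$ they are multiples of $e(X)$ \cite{JS}. For $\beta\neq0$, the product formula of \cite{Bri, Tod1} says that the coefficient of $Q^\beta$ in $F$ differs from $-\sum_{n>0}nJ_{n,\beta}y^n$ by a Laurent polynomial. So $J_{n,\beta}=0$ for large $n$, and $J_{n,\beta}$ is periodic in $n$.
\end{proof}

\subsection{Fibre classes}

The part of $Z$ with $C=0$ is \cite[Theorem 6.9]{Tod1}
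$$Z_0=\prod_{n\geq1}(1-q^n)^{-12}.$$
The part with $a=0$ is given by the formula of Klemm and Mari\~no \cite{KM}, proved by Oberdieck \cite{Obe}:
\begin{equation}\label{eqn:KM}
Z|_{q=0}=\exp\Big(8\sum_{C\in\Lambda^+}\sum_{l\ \mathrm{odd}}\frac1l\,\kappa_{C^2/2}(y^l)\,Q^{lC}\Big),
\end{equation}
where
$$\sum_{n\geq0}\kappa_n(y)p^n=\prod_{l\ \mathrm{odd}}\frac1{(1-yp^l)^2(1-y^{-1}p^l)^2(1-p^l)^4}\prod_{l\geq1}\frac1{(1-p^l)^8}.$$
Define integers $b(C)$ by
\begin{equation}\label{eqn:b}
\sum_Cb(C)Q^C=\big(Z|_{q=0,\,y=1}\big)^2=\prod_{C\in\Lambda^+}\Big(\frac{1+Q^C}{1-Q^C}\Big)^{8\kappa_{C^2/2}(1)}.
\end{equation}
This is the reciprocal of Borcherds' form of weight $4$ \cite{Bor}. We have $\kappa_n(\pm1)=O(e^{c\sqrt n})$ for some $c$, and $\sqrt{C^2}=O(|C|)$. Hence $b(C)$ and the coefficients of $Z|_{q=0,\,y=-1}$ are bounded by $e^{O(|C|)}$.

Finally, with $q=e^{2\pi\sqrt{-1}\tau}$ and $\lambda=2\pi z$, we write
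$$Z/Z_0=1+\sum_{C\in\Lambda^+}\phi_C(\tau,z)Q^C .$$

\section{Quasimodularity Along the Elliptic Fibres}\label{sec:Modular}

In this section we study $F_{g,C}=\sum_aN_{g,(C,a)}q^a$. The fibration $\pi$ has monodromy $-1$. By degenerating $Y$ we move this monodromy to the nodes of the domain curves, and then the theory of $E$ applies.

\subsection{The elliptic curve}

Let $G_2=-\frac1{24}+\sum_{n\geq1}\sigma(n)q^n$. For $\gamma_i\in H^*(E)$, let $\cC_g(\gamma_1,\dots,\gamma_n)\in H^*(\Mbar_{g,n})[[q]]$ be the series of Gromov-Witten classes of $E$. Oberdieck and Pixton \cite{OP1} proved that it is quasimodular of weight $2g-2+\sum\deg_{\bR}\gamma_i$, and that
\begin{equation}\label{eqn:OP}
\begin{split}
\frac{d}{dG_2}\cC_g(\gamma)={}&i_*\cC_{g-1}(\gamma,1,1)+\sum j_*\big(\cC_{g_1}(\gamma_{S_1},1)\boxtimes\cC_{g_2}(\gamma_{S_2},1)\big)\\
&-2\sum_{l=1}^n\Big(\int_E\gamma_l\Big)\psi_l\,\cC_g(\gamma_1,\dots,\gamma_{l-1},1,\gamma_{l+1},\dots,\gamma_n).
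\end{split}
\end{equation}
Here $i$ and $j$ are the gluing maps, and the first sum runs over ordered stable splittings of the genus and the markings.

\subsection{Twisted classes}

Let $R_{g,n}$ be the stack of stable curves $\Sigma$ with an \'etale double cover $P\to\Sigma$, possibly disconnected. It is \'etale over $\Mbar_{g,n}$. The maps $P\to E$ of degree $2a$ that intertwine the deck involution with $-1$ form a stack proper over $R_{g,n}$, with the usual relative obstruction theory. Pushing forward the virtual classes and summing with weight $q^a$ gives
$$\cC^{\mathrm{tw}}_{g,n}\in H^*(R_{g,n})[[q]].$$

Pulling back $\tilde Y\to Y$ and stabilizing defines $\rho:\Mbar_{g,n}(Y,C)\to R_{g,n}$. A lift of a map from $Y$ to $X$ is an equivariant map $P\to E$, and it factors through the stabilization because $E$ has no rational curves. So $\Mbar_{g,n}(X,(C,a))$ is the fibre product of the two moduli stacks over $R_{g,n}$. The obstruction theories match, since $T_X=\pi^*T_Y\oplus T_\pi$. As in \cite{Beh}, for $\gamma_l\in H^*(Y)$ this gives
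\begin{equation}\label{eqn:product}
\sum_a\langle\gamma_1,\dots,\gamma_n\rangle^X_{g,(C,a)}\,q^a=\int_{[\Mbar_{g,n}(Y,C)]^{\vir}}\rho^*\cC^{\mathrm{tw}}_{g,n}\prod_l\mathrm{ev}_l^*\gamma_l .
\end{equation}

Let $\Gamma$ be a stable graph with a sign $\epsilon_e$ on each edge. Gluing trivial covers according to the signs defines a finite map
$$\xi_\Gamma:\prod_v\Mbar_{g(v),n(v)}\to R_{g,n}.$$
An equivariant map on a glued cover is a collection of maps to $E$ whose values at each node differ by the sign $\epsilon_e$. Hence $\xi_\Gamma^*\cC^{\mathrm{tw}}_{g,n}$ is the product of the classes $\cC_{g(v)}$, with $1$ inserted at the markings and the graph of $\epsilon_e$,
\begin{equation}\label{eqn:graph}
1\otimes\pt+\pt\otimes1+(\text{a class in }H^1(E)\otimes H^1(E)),
\end{equation}
inserted at each edge.

\begin{lemma}\label{lm:support}
For $g\geq2$ the class $\rho_*[\Mbar_g(Y,C)]^{\vir}\in H_*(R_g,\bQ)$ is a sum of classes pushed forward by the maps $\xi_\Gamma$. The same holds for $\rho_*([\Mbar_{1,1}(Y,C)]^{\vir}\cap\mathrm{ev}^*h)$.
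\end{lemma}

\begin{proof}
Let $\iota$ act on $(\bP^1)^3$ by inverting the three coordinates. The Laurent polynomials $x^u+x^{-u}$, $u\in\{-1,0,1\}^3$, span a base point free system of invariant surfaces of degree $(2,2,2)$. A general member is the K3 cover of an Enriques surface. The member $u=0$ is the toric boundary, a cube of six quadrics. It misses the fixed points $(\pm1,\pm1,\pm1)$, and $\iota$ carries each quadric to the opposite one, which is disjoint from it.

A general pencil through the boundary therefore gives a projective family of Enriques surfaces degenerating to a surface $Y_0$. The total space has an \'etale double cover, which is trivial over each component of $Y_0$. After a finite base change, $C$ and $h$ are monodromy invariant.

Represent the relative virtual class over the punctured base (capped with $\mathrm{ev}^*h$ if $g=1$) by an algebraic cycle. Take its closure in the relative space of stable maps. This closure is proper over the base and maps to $R_{g,n}$, so its general and special fibres are homologous there. For a curve mapping to $Y_0$, the cover is trivial on the normalization. Thus the special fibre maps into the union of the images of the finite maps $\xi_\Gamma$, and it lifts to them with rational coefficients.
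\end{proof}

\begin{proposition}\label{prop:HAE}
For $C\in\Lambda^+$, the coefficient of $\lambda^l$ in $e^{-2mG_2\lambda^2}\phi_C$ is a modular form of weight $l$ for $SL_2(\bZ)$. Moreover
\begin{equation}\label{eqn:genus1}
Z|_{y=1}=Z_0\cdot Z|_{q=0,\,y=1}.
\end{equation}
\end{proposition}

\begin{proof}
Each $\xi_\Gamma^*\cC^{\mathrm{tw}}_{g,n}$ is quasimodular of weight $\sum_v(2g(v)-2)+2\#\{\text{edges}\}=2g-2$. By (\ref{eqn:product}) and Lemma \ref{lm:support}, so is $F_{g,C}$. In particular $F_{1,C}$ is constant, which gives (\ref{eqn:genus1}).

For $g\geq2$, consider the class on $R_g$ given by
$$B_g=i_*\cC^{\mathrm{tw}}_{g-1,2}+\sum_{g_1+g_2=g}j_*\big(\cC^{\mathrm{tw}}_{g_1,1}\boxtimes\cC^{\mathrm{tw}}_{g_2,1}\big).$$
Here $i$ and $j$ are base changed to $R_g$, and the classes are pulled back by normalizing the node. Since $R_g\to\Mbar_g$ is \'etale, $\xi_\Gamma^*B_g$ is computed by the usual rule for intersecting boundary strata \cite[Appendix A]{GP}. There are two kinds of terms.

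In the first kind, a vertex acquires a new node carrying $1\otimes1$. These are the terms in the first line of (\ref{eqn:OP}). In the second kind, the insertion at an edge of $\Gamma$ is replaced by $(-\psi-\psi')\,1\otimes1$, once for each orientation of the edge. This is the result of applying the second line of (\ref{eqn:OP}) to (\ref{eqn:graph}). Therefore
$$\frac{d}{dG_2}\xi_\Gamma^*\cC^{\mathrm{tw}}_g=\xi_\Gamma^*B_g .$$

By Lemma \ref{lm:support}, $dF_{g,C}/dG_2$ is the integral of $\rho^*B_g$. By the splitting axiom for $Y$ and (\ref{eqn:product}), this is a sum of invariants of $X$ with the diagonal of $Y$ inserted. Only the part in $H^2\otimes H^2$ contributes, by dimension and the string equation. Factors with base class zero vanish, since $c_2(X)\cdot H^2(Y)=0$. The divisor equation now gives
$$\frac{d}{dG_2}F_{g,C}=C^2F_{g-1,C}+\sum_{g_1+g_2=g}\ \sum_{C_1+C_2=C}(C_1\cdot C_2)F_{g_1,C_1}F_{g_2,C_2}.$$
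Exponentiating, we get $d\phi_C/dG_2=C^2\lambda^2\phi_C$, which proves the first claim.
\end{proof}

\section{Donaldson-Thomas Invariants and Fourier-Mukai Transforms}\label{sec:FM}

In this section we show that the numbers $I_{n,\beta}$ also count sheaves of higher rank.

\subsection{Generically stable sheaves}

Call a sheaf on $X$ \emph{generically stable} if it is torsion free, its rank and fibre degree are coprime, and it is stable on the generic fibre of $\pi$. Let $\cM(v)$ be the stack of such sheaves with Chern character $v$. For a class of rank $r$ put $\Delta=c_1^2-2r\ch_2$.

\begin{lemma}\label{lm:bounded}
The stack $\cM(v)$ is of finite type. For given $v$ and $\mu\in\bR$, there are only finitely many $(\beta,n)$ with $\beta\geq0$ and $n\geq\mu|\beta|$ such that $\cM(v+(0,0,\beta,n))$ is nonempty.
\end{lemma}

\begin{proof}
Put $H_t=h+tW$. For the classes in question, $\Delta h$ and $\Delta W$ are bounded above. Suppose that such a sheaf $V$ is strictly slope semistable for $H_t$, with a saturated subsheaf $V_1$ of rank $r_1$ and equal slope. Write $rc_1(V_1)-r_1c_1(V)=\xi=xW+\zeta$. Then $x\neq0$ by coprimality, and $xh^2+2t\zeta h=0$. The Hodge index theorem on $Y$, and the Bogomolov inequality for $V_1$ and $V/V_1$, give
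$$\frac{3x^2h^2}{4t}\leq-2x\zeta h-t\zeta^2=-\xi^2H_t\leq r^2\Delta H_t .$$
So $t$ is bounded below by a positive constant. A sheaf is generically stable exactly when it is $H_t$-stable for all small $t$. Hence, for all our classes, generic stability is slope stability for one polarization. The Bogomolov inequality then bounds $|\beta|$. Boundedness of semistable sheaves \cite[Theorem 4.4]{Lan} bounds $n$ from above and gives finite type.
\end{proof}

By the \emph{count} of a finite type stack of simple objects we mean the Behrend weighted Euler characteristic of its coarse space. Let $\DT(v)$ be the count of $\cM(v)$. In rank one,
$$\DT\big(e^L(1,0,-\beta,-n)\big)=8I_{n,\beta}$$
for every divisor class $L$.

Let $\cA$ be the heart consisting of complexes in degrees $0$ and $1$ such that $H^1$ has dimension at most one and $H^0$ has no nonzero subsheaf of dimension at most one. We use the motivic Hall algebras of $\cA$ and of $\mathrm{Coh}(X)$, writing the subobject first in a product. By \cite{Bri, Tod2}, Behrend weighted integration of regular elements is a Poisson map, for the bracket $\{c_v,c_w\}=(-1)^{\chi(v,w)}\chi(v,w)c_{v+w}$.

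\subsection{Walls given by curves}

Let $\cT_\mu$ be the category of sheaves of dimension at most one whose Harder-Narasimhan slopes $n/|\beta|$ are at least $\mu$. Points have slope $\infty$. Let $\cT_\mu^\pi\subset\cT_\mu$ consist of the sheaves supported on fibres of $\pi$. Let $\cW$ be either $\cT_\mu[-1]$ or $\cT^\pi_\mu[-1]$. It is closed under extensions and quotients in $\cA$.

Let $\cB$ consist of the $V\in\cA$ with $H^0(V)$ generically stable and $H^1(V)[-1]\in\cW$. Let $\cL\subset\cB$ be defined by $\Hom(\cW,V)=0$.

\begin{lemma}\label{lm:trivial}
The objects of $\cL$ are simple, and those of class $v$ have count $\DT(v)$.
\end{lemma}

\begin{proof}
An endomorphism of $V\in\cL$ that vanishes generically has image in $\cW$, so it is zero. Thus $V$ is simple.

The cohomology sequence shows that, for an exact sequence $0\to T\to V\to V'\to0$ in $\cA$ with $T\in\cW$, one has $V\in\cB$ if and only if $V'\in\cB$. By Lemma \ref{lm:bounded}, only finitely many classes of $T$ occur for a given class of $V$. So $V\in\cB$ has a maximal subobject in $\cW$, and the quotient lies in $\cL$. Hence
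$$1_{\cM}*1_{\cW}=1_{\cB}=1_{\cW}*1_{\cL},$$
with finite sums in each class.

By Harder-Narasimhan filtrations, $1_{\cW}$ is an ordered product of elements $\exp(\epsilon_s)$, one for each slope $s$. By Joyce's no-poles theorem (see \cite{Bri}), $(\mathbb L-1)\epsilon_s$ is regular. Its integral has coefficients $-J_{n,\beta}$, which vanish by Lemma \ref{lm:J}. So conjugation by $1_{\cW}$ does not change the integral of a regular element.
\end{proof}

Let $\bD=R\mathcal Hom(-,\cO_X)$, and let $v^\vee$ be the class dual to $v$.

\begin{lemma}\label{lm:dual}
We have $\DT(v)=\DT(v^\vee)$.
\end{lemma}

\begin{proof}
The central charge $-n+\sqrt{-1}|\beta|$ defines a slicing $\cQ$ of the complexes supported in dimension at most one, with the sheaves forming $\cQ(0,1]$. One has $\bD\cQ(\theta)=\cQ(-1-\theta)$. Take $\mu$ irrational, so that $\cT_\mu[-1]=\cQ(\theta,0]$ for some $\theta\in(-1,0)$ with $\cQ(\theta)=0$.

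Consider a complex $V$ that is a vector bundle outside a curve and is stable on the generic fibre. Looking at its lowest and highest cohomology sheaves, one sees that $V\in\cL$ if and only if
$$\Hom(\cQ(>\theta),V)=0=\Hom(V,\cQ(<\theta)).$$
So $\bD$ identifies the stack $\cL$ for $(\mu,v)$ with the one for $(-\mu,v^\vee)$. Now apply Lemma \ref{lm:trivial}.
\end{proof}

\subsection{Fourier-Mukai transforms}

Write $\ch(V)=A+WA'$ with $A,A'\in H^*(Y,\bQ)$. Tensoring by $\cO(W)$ and the relative Poincar\'e transform \cite{Muk} are autoequivalences. They send $(A,A')$ to $(A,A+A')$ and to $(A',-A)$, as one checks on $\tilde Y\times E$. So every $g\in SL_2(\bZ)$, acting on the column $(A,A')$, is induced by an autoequivalence. For $C\in\Lambda^+$ and $a,n\in\bZ$, the class
$$v=(1,0,-(C,a),-n)\qquad\text{has}\qquad A=1-a\,\pt,\quad A'=-C-n\,\pt .$$
We fix this $v$ for the rest of the subsection.

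The letter $\eta$ denotes a point of codimension one in $Y$, and $V_\eta$ is the derived restriction of $V$ to the elliptic curve $X_\eta$. The central charge $-\deg+\sqrt{-1}\rank$ defines a slicing of $D^b(X_\eta)$. It also defines a slicing of the complexes on $X$ supported on finitely many closed fibres. We denote both by $\cP$. Our autoequivalences preserve both, up to the same increasing relabelling of the phases. Duality acts on phases by $\theta\mapsto1-\theta$ on $X_\eta$, and by $\theta\mapsto-1-\theta$ on $X$.

\begin{lemma}\label{lm:degree}
Let $V$ have class $v$ and be a line bundle on the generic fibre. Suppose $V_\eta\in\cP(0,3/2)$ for all $\eta$. Then every Harder-Narasimhan factor of every $V_\eta$ has $|\deg|\leq|C|$.
\end{lemma}

\begin{proof}
Let $\hat V$ be the Poincar\'e transform of $V$. On the generic fibre of $\pi$, $\hat V[1]$ is the structure sheaf of a point. At the generic point of $X_\eta$, the fibre of $\hat V$ is $R\Gamma(V_\eta\otimes L)$, with $L$ the generic line bundle of degree zero. A factor of phase greater than $1/2$ contributes $|\deg|$ to $h^0$. A factor of phase less than $1/2$ contributes $|\deg|$ to $h^1$. A factor of phase $1/2$ contributes nothing.

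So over the local ring at this point, $\hat V$ is an injective map $\cO^{e_\eta}\to\cO^{e_\eta}$ in degrees $0$ and $1$, with entries in the maximal ideal. The number $e_\eta$ bounds $|\deg|$ for all the factors. Therefore $c_1(\hat V[1])=W+C$ is the class of an effective divisor that contains the closure of $X_\eta$ with multiplicity at least $e_\eta$. Intersecting with the product of nef classes $Wh$ gives $e_\eta\leq Ch$.
\end{proof}

\begin{theorem}\label{thm:FM}
If $g\in SL_2(\bZ)$ has first row $(r,d)$ with $0\leq d\leq r$, then $\DT(gv)=\DT(v)$.
\end{theorem}

\begin{proof}
For $t=d/r$ choose such a matrix $g_t$, with $g_0=1$. Other choices differ by tensoring with a line bundle. Let $\Psi_t$ be a corresponding autoequivalence, shifted so that $\Psi_t\cO_X$ is a sheaf. It sends the phase $\theta_t=\frac1\pi\arctan t$ to $0$. Let $t<t'$ be neighbours in the Farey sequence of order $\max(r,|C|)$, and put $\theta=\theta_t$ and $\theta'=\theta_{t'}$. It suffices to prove $\DT(g_tv)=\DT(g_{t'}v)$.

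Suppose that a complex $U$ is a stable bundle on the generic fibre and that all $U_\eta$ are sheaves. Then $U$ is a torsion free sheaf outside finitely many fibres. Its extreme cohomology sheaves show that it is generically stable exactly when
$$\Hom(\cP(>0),U)=0=\Hom(U,\cP(\leq0)).$$
Conversely, for a generically stable sheaf all $U_\eta$ are sheaves.

Now consider complexes $V$ of class $v$ that are line bundles on the generic fibre and satisfy
\begin{equation}\label{eqn:cut}
\Hom(\cP(\geq\theta'-1),V)=0=\Hom(V,\cP(<\theta'-1)).
\end{equation}
Dualizing the criterion above, those with
$$\text{(i)}\qquad V_\eta\in\cP[\theta',\theta'+1)\quad\text{for all }\eta$$
are precisely the $V$ for which $\bD\Psi_{t'}V$ is generically stable. By Lemma \ref{lm:dual} their count is $\DT(g_{t'}v)$.

Next take $\cW=\Psi_t\cP[\theta'-1,\theta]$, which has the form $\cT^\pi_\mu[-1]$. By the same argument, the complexes satisfying (\ref{eqn:cut}) and
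$$\text{(ii)}\qquad V_\eta\in\cP(\theta,\theta+1]\quad\text{for all }\eta$$
are precisely the $V$ with $\Psi_tV\in\cL$. By Lemma \ref{lm:trivial} their count is $\DT(g_tv)$.

Under either (i) or (ii), Lemma \ref{lm:degree} applies. A factor with phase in $(\theta,\theta')$ or $(\theta+1,\theta'+1)$ would give a fraction $|\rank/\deg|$ strictly between $t$ and $t'$, with denominator at most $|C|$. There is no such fraction. So (i) and (ii) are both equivalent to $V_\eta\in\cP[\theta',\theta+1]$ for all $\eta$.
\end{proof}

\subsection{The Jacobi form}

\begin{proposition}\label{prop:Jacobi}
For $C\in\Lambda^+$, the series $\phi_C$ is a weak Jacobi form of weight $0$ and index $m$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:FM} with $g=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and multiply the class by $e^C$. This gives
$$I_{n,(C,a)}=I_{n+2m,(C,a+n+m)},$$
which is the elliptic transformation law for the formal series $\phi_C$. The solutions of this law in $\bC[y^{\pm1}]((q))$ that are invariant under $y\to y^{-1}$ form a space of dimension $m+1$ over $\bC((q))$. A basis is given by $\varphi_{-2,1}^i\varphi_{0,1}^{m-i}$, $0\leq i\leq m$, where $\varphi_{-2,1}$ and $\varphi_{0,1}$ are the standard weak Jacobi forms \cite{EZ}. The $i$-th element begins with a nonzero constant times $\lambda^{2i}$. By Proposition \ref{prop:HAE} and induction on $i$, its coefficient in $\phi_C$ is a modular form of weight $2i$.
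\end{proof}

\section{The Rank Two Case}\label{sec:Rank2}

In this section we compute the polar part of $q^{m/4}\phi_C(\tau,\tau/2)$.

\subsection{Sheaves violating the Bogomolov inequality}

Let $v$ be as above and put $w=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)v$. Explicitly,
$$w=\big(2,\ W-C,\ -WC-(2a+n)f,\ -(a+n)\big),$$
and
\begin{equation}\label{eqn:D}
\Delta(w)=2WC-2Df,\qquad D=-(4a+2n+m).
\end{equation}
The monomial $q^ay^n$ of $Z$ becomes $q^{-D/4}$ after we set $y=q^{1/2}$ and multiply by $q^{m/4}$. So the polar terms are those with $\Delta(w)\cdot W<0$.

Consider a decomposition $w=v_1+v_2$ with $v_i=e^{L_i}(1,0,-\beta_i,-n_i)$ and $\beta_i\geq0$. Write
$$\xi=L_1-L_2=-jW+\zeta,\qquad\beta_1+\beta_2=(C',a').$$
Then $j$ is odd, and $\Delta(w)=4(\beta_1+\beta_2)-\xi^2$. By (\ref{eqn:D}) the latter means
\begin{equation}\label{eqn:split}
C=2C'+j\zeta,\qquad D=\zeta^2/2-2a' .
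\end{equation}

\begin{lemma}\label{lm:rank2}
If $D>0$, then
$$\DT(w)=\sum(-1)^{\chi(v_1,v_2)-1}\chi(v_1,v_2)\DT(v_1)\DT(v_2),$$
where the sum is over the decompositions with $j>0$ and $\zeta$ ample.
\end{lemma}

\begin{proof}
By (\ref{eqn:split}), only finitely many of these decompositions have $\cM(v_1)$ and $\cM(v_2)$ nonempty. Put $H_\epsilon=W+\epsilon h$, and choose $\epsilon_0>0$ such that $\Delta(w)H_\epsilon<0$ for $0\leq\epsilon\leq\epsilon_0$.

Let $V$ be any torsion free sheaf of class $w$. A saturated subsheaf of rank one gives a decomposition as above. It has $\zeta^2>0$, so $\zeta$ or $-\zeta$ is ample. It also has $\xi^2H_\epsilon>0$. By the Hodge index theorem, $\xi H_\epsilon^2=2\epsilon\zeta h-j\epsilon^2h^2$ does not vanish for $0<\epsilon\leq\epsilon_0$, so it has the sign of $\zeta h$.

By the Bogomolov inequality, $V$ is unstable for $H_{\epsilon_0}$. Hence it has exactly one saturated rank one subsheaf with $\zeta$ ample. It has at most one with $j<0$, and it has none if and only if it is generically stable.

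Let $\mathcal U$ be the stack of those $V$ for which the subsheaf with $\zeta$ ample has $j>0$. Then $1_{\mathcal U}=\sum1_{\cM(v_1)}*1_{\cM(v_2)}$. On the other hand, by the two uniqueness statements, $V$ lies in $\mathcal U$ exactly when it is generically stable or has a subsheaf with $j<0$ and $-\zeta$ ample. Thus
$$1_{\mathcal U}=1_{\cM(w)}+\sum1_{\cM(v_2)}*1_{\cM(v_1)} .$$
So $1_{\cM(w)}$ is a sum of commutators, and integration gives the formula.
\end{proof}

\subsection{The polar part}

Put
$$G(p)=\prod_{l\geq1}\Big(\frac{1+p^l}{1-p^l}\Big)^{12},\qquad E_2(p)=1-24\sum_{l\geq1}\sigma(l)p^l .$$
Define integers $c_C(D)$ by
\begin{equation}\label{eqn:polar}
\sum_Dc_C(D)p^{-D/2}=8\,G(p)\sum_{C=2C'+j\zeta}b(C')\Big(\frac{\zeta\cdot C}2+jE_2(p)\Big)p^{-\zeta^2/4}.
\end{equation}
The sum on the right is finite. It runs over $C'\in\Lambda^+\cup\{0\}$, odd $j>0$ and ample $\zeta\in\Lambda$.

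\begin{theorem}\label{thm:polar}
We have
$$q^{m/4}\phi_C(\tau,\tau/2)=\sum_{D>0}c_C(D)q^{-D/4}+O(1).$$
\end{theorem}

\begin{proof}
By Riemann-Roch and (\ref{eqn:split}),
\begin{align*}
\chi(v_1,v_2)&=-\chi(\cO(\xi))+\xi\cdot(\beta_1+\beta_2)+n_1-n_2\\
&=\frac{\zeta\cdot C}2+j(1-a')+n_1-n_2 .
\end{align*}
The two expressions for $D$ give $2a+n=a'-(C^2+\zeta^2)/4$. The class $(C-\zeta)/2$ lies in the even lattice $\Lambda$, so $n\equiv a'+\zeta C/2$ modulo $2$. Hence
$$(-1)^n(-1)^{\chi(v_1,v_2)-1}=(-1)^{n_1+n_2}.$$
For $D>0$, Theorem \ref{thm:FM} and Lemma \ref{lm:rank2} therefore give
$$(-1)^nI_{n,(C,a)}=8\sum\chi(v_1,v_2)\,(-1)^{n_1}I_{n_1,\beta_1}\,(-1)^{n_2}I_{n_2,\beta_2}.$$

Sum this over all $(a,n)$ with a given value of $D$. Then $(j,\zeta,\beta_1,\beta_2)$ is constrained only by (\ref{eqn:split}), and $n_1,n_2$ are free. The term $n_1-n_2$ drops out, because $I_{n,\beta}=I_{-n,\beta}$. The remaining sums over $n_1$, $n_2$ and $\beta_1+\beta_2=(C',a')$ give the coefficient of $Q^{C'}q^{a'}$ in $(Z|_{y=1})^2$. By (\ref{eqn:b}) and (\ref{eqn:genus1}), it equals $b(C')u_{a'}$, where $\sum u_lp^l=\prod(1-p^l)^{-24}$. Finally
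$$\sum_l(1-l)u_lp^l=E_2(p)\prod_l(1-p^l)^{-24}.$$
Put $p=q^{1/2}$ and multiply by $Z_0^{-1}=\prod(1-p^{2l})^{12}$ to get (\ref{eqn:polar}).
\end{proof}

\section{An Exact Formula for the Index}\label{sec:Exact}

In this section we evaluate the partition function at $y=-1$.

\subsection{Rademacher series}

For integers $a,D\geq1$ put
$$R(a,D)=\pi\sqrt{\frac Da}\ \sum_{l\ \mathrm{odd}}\frac1l\,I_1\Big(\frac{2\pi\sqrt{aD}}l\Big)\sum_{d\in(\bZ/l)^*}e^{2\pi\sqrt{-1}\,(ad-D(4d)^{-1})/l},$$
where $I_1$ is the modified Bessel function. We use the classical Petersson-Rademacher formula (see \cite{Nie}) for the genus zero group $\Gamma_0(4)$. It says the following. Let $u$ be a modular function for $\Gamma_0(4)$, holomorphic away from the cusp $0$, with $u(-1/\tau)=\sum_{D>0}c(D)q^{-D/4}+O(1)$. Then for $a\geq1$ the coefficient of $q^a$ in $u$ is $\sum_Dc(D)R(a,D)$.

By Weil's bound for Kloosterman sums, the terms with $l\geq3$ contribute $O(\sqrt D\,e^{2\pi\sqrt{aD}/3})$. So, uniformly in $a,D\geq1$,
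\begin{equation}\label{eqn:R}
R(a,D)=\tfrac12\,D^{1/4}a^{-3/4}e^{2\pi\sqrt{aD}}\big(1+O((aD)^{-1/2})\big).
\end{equation}

\subsection{The infinite product}

Write $\phi_C(\tau,1/2)=\sum_az(C,a)q^a$. The numbers $z(C,0)$ and $\Omega(C,0)$ are given by (\ref{eqn:KM}), and $\Omega(0,a)=12$. The next theorem determines all the other indices.

\begin{theorem}\label{thm:exact}
For $C\in\Lambda^+$ and $a\geq1$ we have
\begin{equation}\label{eqn:exact}
z(C,a)=\sum_{D>0}c_C(D)R(a,D),
\end{equation}
with $c_C(D)$ given by (\ref{eqn:polar}). Moreover
\begin{equation}\label{eqn:infprod}
1+\sum_{C\in\Lambda^+}\sum_{a\geq0}z(C,a)Q^Cq^a=Z|_{q=0,\,y=-1}\prod_{C\in\Lambda^+}\prod_{a\geq1}\Big(\frac{1+Q^Cq^a}{1-Q^Cq^a}\Big)^{\Omega(C,a)/2}.
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:Jacobi}, the function $u(\tau)=\phi_C(\tau,1/2)$ is invariant under $\Gamma_0(2)$ up to sign, and is invariant under $\Gamma_0(4)$. It is holomorphic at $\infty$, hence also at the cusp $1/2$. Since $u(-1/\tau)=q^{m/4}\phi_C(\tau,\tau/2)$, Theorem \ref{thm:polar} gives (\ref{eqn:exact}).

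Now put $y=-1$ in (\ref{eqn:GV}). The terms with $l$ odd give $\Omega(\beta)Q^{l\beta}/l$, and those with $l$ even give $n^1_\beta Q^{l\beta}/l$. By (\ref{eqn:genus1}), $n^1_{(C,a)}=0$ when both $C$ and $a$ are nonzero. This proves (\ref{eqn:infprod}).
\end{proof}

\subsection{Examples}

Let $f_1,f_2\in\Lambda^+$ be isotropic, with $f_1\cdot f_2=1$.

For $C=f_1+f_2$, formula (\ref{eqn:polar}) gives $c_C(1)=16$. So $\phi_C=16\varphi_{0,1}$ and $\Omega(C,1)=4096$. The constant term $16(y+10+y^{-1})$ agrees with the value $8\kappa_1(y)+8^2$ given by (\ref{eqn:KM}).

For $C=f_1+3f_2$, the terms $C'=0$ and $C'=f_2$ give $c_C(1)=576+384=960$. By the elliptic transformation law, this must be twice the coefficient of $q^0y^2$ in $\phi_C$. Formula (\ref{eqn:KM}) gives $8\cdot36+24\cdot8=480$ for that coefficient.

\section{Black Hole Entropy}\label{sec:Entropy}

In this section we prove (\ref{eqn:main}). For $\beta=(C,a)$ put
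$$S(\beta)=2\pi\sqrt{ma},\qquad M(\beta)=\frac1{16}\,a^{9/4}m^{-7/4}e^{2\pi\sqrt{m(a+3/2)}}.$$
Fix a compact set $K\subset\cK\times\bR_{>0}$, and let $\beta\in kK$ with $k\to\infty$. Then $a\asymp k$ and $m\asymp k^2$, and $C\cdot C'\asymp k|C'|$ for all $C'\in\Lambda^+$. The letter $c$ denotes positive constants depending on $K$.

\subsection{The partition function}

Write $G=\sum g_ep^e$ and $E_2G=\sum g'_ep^e$. We have $g_e>0$, and
$$p\frac{d}{dp}\log G=24\sum_l\big(\sigma(l)-\sigma(l/2)\big)p^l,\qquad\sigma(l)-\sigma(l/2)\geq\sigma(l)/2,$$
where $\sigma(l/2)=0$ for odd $l$. It follows that $|g'_e|\leq(1+2e)g_e$. Since $G^{-1/12}=\sum_l(-1)^lp^{l^2}$, theta inversion gives
\begin{equation}\label{eqn:G}
G(e^{-s})\sim(s/4\pi)^6e^{3\pi^2/s},\qquad s\to0^+ .
\end{equation}
In particular $g_e\leq e^{O(\sqrt e)}$. In (\ref{eqn:exact}) only $D\leq m$ and $e\leq m/2$ occur. Together with the bounds after (\ref{eqn:b}), this gives
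\begin{equation}\label{eqn:crude}
|z(\beta')|\leq\exp\big(S(\beta')+O(|\beta'|)\big)
\end{equation}
for every class $\beta'\in\Lambda^+\times\bZ_{\geq0}$.

\begin{lemma}\label{lm:z}
We have $z(\beta)\sim M(\beta)$, uniformly for $\beta\in kK$.
\end{lemma}

\begin{proof}
Put $s=2\pi\sqrt{a/m}$, so that $s\asymp k^{-1/2}$. By concavity,
\begin{equation}\label{eqn:concave}
2\pi\sqrt{aD}\leq S(\beta)-s(m-D)/2 .
\end{equation}
By (\ref{eqn:R}), a triple $(C',j,\zeta)$ in (\ref{eqn:polar}) thus contributes to (\ref{eqn:exact}) at most
$$k^{O(1)}\,b(C')\,e^{S(\beta)}\,G(e^{-s})\,e^{-s(m-\zeta^2/2)/2}.$$
We have
$$m-\zeta^2/2\geq m-(C-2C')^2/2=C\cdot C'+j\zeta\cdot C'\geq C\cdot C' .$$
If $C'=0$ and $j\geq3$, then $m-\zeta^2/2\geq8m/9$. Since $b(C')\leq e^{O(|C'|)}$, all the triples other than $(0,1,C)$ together contribute $O(e^{-c\sqrt k}e^{S(\beta)}G(e^{-s}))$.

The triple $(0,1,C)$ contributes
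$$8\sum_{e<m/2}(mg_e+g'_e)R(a,m-2e)=8mR(a,m)\sum_{e<m/2}g_e\exp(-se)\,t_e,$$
where the equality of corresponding terms defines $t_e$. By (\ref{eqn:R}) and (\ref{eqn:concave}), the $t_e$ are bounded. For $e\leq k^{6/5}$ the error in (\ref{eqn:concave}) is $O(\sqrt a\,e^2m^{-3/2})=O(k^{-1/10})$, so $t_e\to1$ uniformly in this range. The probability distribution $g_e\exp(-se)/G(\exp(-s))$ has mean $O(s^{-2})=O(k)$. By Markov's inequality, its mass on $e>k^{6/5}$ tends to zero. Hence, by (\ref{eqn:R}) and (\ref{eqn:G}),
$$z(\beta)\sim8mR(a,m)G(e^{-s})\sim\frac1{16}a^{9/4}m^{-7/4}\exp\Big(2\pi\sqrt{ma}+\frac{3\pi}2\sqrt{\frac ma}\Big).$$
The exponent is $2\pi\sqrt{m(a+3/2)}+O(k^{-1/2})$.
\end{proof}

\subsection{The index}

\begin{theorem}\label{thm:main}
For every compact set $K\subset\cK\times\bR_{>0}$, the total Gopakumar-Vafa index of the Enriques Calabi-Yau threefold satisfies
$$\sum_g4^{g-1}n^g_{(C,a)}=\frac{1+o(1)}{16}\,a^{9/4}m^{-7/4}\exp\Big(2\pi\sqrt{m(a+3/2)}\Big),\qquad m=\frac{C^2}2,$$
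uniformly for $(C,a)\in kK$ as $k\to\infty$. In particular it is positive for large $k$.
\end{theorem}

\begin{proof}
Let $\ell(\beta)$ be the coefficient of $Q^\beta$ in the logarithm of (\ref{eqn:infprod}). Then
$$|\ell(\beta)-z(\beta)|\leq\sum|z(\beta_1)\cdots z(\beta_r)|,$$
where the sum is over ordered decompositions of $\beta$ into $r\geq2$ classes in $\Lambda^+\times\bZ_{\geq0}$. We show that this sum is $o(M(\beta))$.

Consider the linear function
$$L(C',a')=\frac{a'}{3a}+\frac{2\,C\cdot C'}{3\,C^2}.$$
It satisfies $L(\beta)=1$ and $L(\beta')\asymp|\beta'|/k$. The Hodge index theorem and the inequality of means give $S(\beta')\leq S(\beta)L(\beta')^{3/2}$. In a given decomposition, let $\beta_*$ be a part on which $L$ is largest, and put $\delta=|\beta-\beta_*|\geq1$. Then
\begin{equation}\label{eqn:gap}
\sum_iS(\beta_i)\leq S(\beta)L(\beta_*)^{1/2}\leq S(\beta)-c\sqrt k\,\delta .
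\end{equation}

Fix a small $\epsilon>0$. If $\delta\leq\epsilon k$, then $\beta_*/k$ lies in a compact neighbourhood of $K$, and Lemma \ref{lm:z} applies to $\beta_*$. The gradient of $\log M-S$ is bounded on the segment from $\beta_*$ to $\beta$, so
$$|z(\beta_*)|\leq M(\beta)\exp\big(S(\beta_*)-S(\beta)+O(\delta)\big).$$
If $\delta>\epsilon k$, the same bound follows from (\ref{eqn:crude}). Apply (\ref{eqn:crude}) to the other parts and use (\ref{eqn:gap}). In both cases
$$|z(\beta_1)\cdots z(\beta_r)|\leq M(\beta)\exp\big(-c\sqrt k\,\delta+O(\delta)\big).$$
There are $e^{O(\delta)}$ decompositions with a given $\delta$. Summing over $\delta\geq1$ gives $\ell(\beta)\sim M(\beta)$.

Finally, M\"obius inversion in (\ref{eqn:infprod}) gives
$$\Omega(\beta)=\sum_{l\mid\beta,\ l\ \mathrm{odd}}\frac{\mu(l)}l\,\ell(\beta/l).$$
By (\ref{eqn:crude}) and the first inequality of (\ref{eqn:gap}), applied to $\beta/l$, we have $|\ell(\beta/l)|\leq\exp(l^{-3/2}S(\beta)+O(k))$. So the terms with $l\geq3$ are negligible.
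\end{proof}

\begin{thebibliography}{99}

\bibitem{AKP} S. Alexandrov, A. Klemm, B. Pioline, \emph{Large order enumerative geometry, black holes and black rings}, arXiv:2605.19552.

\bibitem{Beh} K. Behrend, \emph{The product formula for Gromov-Witten invariants}, J. Algebraic Geom. 8 (1999).

\bibitem{Bor} R. Borcherds, \emph{The moduli space of Enriques surfaces and the fake monster Lie superalgebra}, Topology 35 (1996).

\bibitem{BMPV} J. Breckenridge, R. Myers, A. Peet, C. Vafa, \emph{D-branes and spinning black holes}, Phys. Lett. B 391 (1997).

\bibitem{Bri} T. Bridgeland, \emph{Hall algebras and curve-counting invariants}, J. Amer. Math. Soc. 24 (2011).

\bibitem{BM} T. Bridgeland, A. Maciocia, \emph{Fourier-Mukai transforms for K3 and elliptic fibrations}, J. Algebraic Geom. 11 (2002).

\bibitem{CDKL} A. Castro, J. Davis, P. Kraus, F. Larsen, \emph{5D black holes and strings with higher derivatives}, JHEP (2007).

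\bibitem{CM} A. Castro, S. Murthy, \emph{Corrections to the statistical entropy of five dimensional black holes}, arXiv:0807.0237.

\bibitem{DM} F. Denef, G. Moore, \emph{Split states, entropy enigmas, holes and halos}, JHEP (2011).

\bibitem{DMVV} R. Dijkgraaf, G. Moore, E. Verlinde, H. Verlinde, \emph{Elliptic genera of symmetric products and second quantized strings}, Comm. Math. Phys. 185 (1997).

\bibitem{DIW} A. Doan, E. Ionel, T. Walpuski, \emph{The Gopakumar-Vafa finiteness conjecture}, arXiv:2103.08221.

\bibitem{EZ} M. Eichler, D. Zagier, \emph{The theory of Jacobi forms}, Birkh\"auser, 1985.

\bibitem{FHSV} S. Ferrara, J. Harvey, A. Strominger, C. Vafa, \emph{Second-quantized mirror symmetry}, Phys. Lett. B 361 (1995).

\bibitem{GV} R. Gopakumar, C. Vafa, \emph{M-theory and topological strings II}, hep-th/9812127.

\bibitem{Got} L. G\"ottsche, \emph{Change of polarization and Hodge numbers of moduli spaces of torsion free sheaves on surfaces}, Math. Z. 223 (1996).

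\bibitem{GP} T. Graber, R. Pandharipande, \emph{Constructions of nontautological classes on moduli spaces of curves}, Michigan Math. J. 51 (2003).

\bibitem{HVX} I. Halder, C. Vafa, K. Xu, \emph{Black hole entropy for M-theory on the quintic threefold via F-theoretic strings}, arXiv:2404.01380.

\bibitem{HKK} M. Huang, S. Katz, A. Klemm, \emph{Topological string on elliptic CY 3-folds and the ring of Jacobi forms}, JHEP (2015).

\bibitem{HKMT} M. Huang, A. Klemm, M. Mari\~no, A. Tavanfar, \emph{Black holes and large order quantum geometry}, arXiv:0704.2440.

\bibitem{IP} E. Ionel, T. Parker, \emph{The Gopakumar-Vafa formula for symplectic manifolds}, Ann. of Math. 187 (2018).

\bibitem{JS} D. Joyce, Y. Song, \emph{A theory of generalized Donaldson-Thomas invariants}, Mem. Amer. Math. Soc. 217 (2012).

\bibitem{KKV} S. Katz, A. Klemm, C. Vafa, \emph{M-theory, topological strings and spinning black holes}, Adv. Theor. Math. Phys. 3 (1999).

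\bibitem{KM} A. Klemm, M. Mari\~no, \emph{Counting BPS states on the Enriques Calabi-Yau}, Comm. Math. Phys. 280 (2008).

\bibitem{Lan} A. Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004).

\bibitem{LLZ} J. Li, K. Liu, J. Zhou, \emph{Topological string partition functions as equivariant indices}, Asian J. Math. 10 (2006).

\bibitem{Muk} S. Mukai, \emph{Fourier functor and its application to the moduli of bundles on an abelian variety}, Adv. Stud. Pure Math. 10 (1987).

\bibitem{Nie} D. Niebur, \emph{A class of nonanalytic automorphic functions}, Nagoya Math. J. 52 (1973).

\bibitem{Obe} G. Oberdieck, \emph{Curve counting on the Enriques surface and the Klemm-Mari\~no formula}, arXiv:2305.11115.

\bibitem{OP1} G. Oberdieck, A. Pixton, \emph{Holomorphic anomaly equations and the Igusa cusp form conjecture}, Invent. Math. 213 (2018).

\bibitem{OP2} G. Oberdieck, A. Pixton, \emph{Gromov-Witten theory of elliptic fibrations: Jacobi forms and holomorphic anomaly equations}, Geom. Topol. 23 (2019).

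\bibitem{OS} G. Oberdieck, J. Shen, \emph{Curve counting on elliptic Calabi-Yau threefolds via derived categories}, J. Eur. Math. Soc. 22 (2020).

\bibitem{Par} J. Pardon, \emph{Universally counting curves in Calabi-Yau threefolds}, arXiv:2308.02948.

\bibitem{Sen} A. Sen, \emph{Logarithmic corrections to rotating extremal black hole entropy in four and five dimensions}, Gen. Relativity Gravitation 44 (2012).

\bibitem{Tod1} Y. Toda, \emph{Stability conditions and curve counting invariants on Calabi-Yau 3-folds}, Kyoto J. Math. 52 (2012).

\bibitem{Tod2} Y. Toda, \emph{Hall algebras in the derived category and higher rank DT invariants}, arXiv:1601.07519.

\bibitem{Vaf} C. Vafa, \emph{Black holes and Calabi-Yau threefolds}, Adv. Theor. Math. Phys. 2 (1998).

\end{thebibliography}

\end{document}
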